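# Linear dominance is equivalent to $G_1$: a direct proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kołodziejczyk and Thapen proved that the linear dominance proof system is polynomially equivalent to the quantified sequent calculus $G_1$. Both directions of their proof pass through bounded arithmetic, and the harder one uses a formalized witnessing theorem for polynomial local search. We give a short proof that translates refutations line by line. In one direction, we replace quantifiers by choice axioms, each of which is one dominance step. In the other, we replace each configuration by one existential sequent and read the refutation backwards.

## 1. Introduction

The dominance rule of Bogaerts, Gocht, McCreesh and Nordström [BGMN] allows one to add a constraint if every solution violating it can be improved. Its strength for linear objectives was determined in [KT].

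**Theorem (Kołodziejczyk–Thapen).** *A $G_1$ refutation of a CNF $\Gamma$ can be transformed in polynomial time into a linear dominance refutation of $\Gamma$, and conversely.*

**Previous work.** To simulate $G_1$, the proof in [KT] combines three results:

- the provability in $T^1_2$ of the reflection principle for $G_1$ [KP90];
- the PLS witnessing theorem [BK], formalized in a weak theory [BB];
- Cook's translation of PV into extended resolution [Co].

It then passes through an auxiliary system ER-PLS and converts between two encodings of the lexicographic order. For the converse, it proves soundness in $S^2_2$, and applies Buss's conservation theorem [Bu90] and the translation of $T^1_2$ into $G_1$ [KP90].

I know of no other proof of the theorem. The recent characterizations of $G_1$ by provable reductions to PLS [FGPR] and by implicit resolution [FGPR, PT] also go through $T^1_2$ and PLS.

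**What is new.** We prove the full theorem without bounded arithmetic, reflection principles, witnessing theorems or cut elimination. No formula or proof is ever encoded inside another proof. The only background is two classical simulations: cutting planes simulates resolution [CCT], and Frege simulates cutting planes [Go]. The proof also gives a quantifier-free description of $G_1$, as Frege with *choice axioms*.

**Ideas from elsewhere.** Choice axioms are a propositional form of Hilbert's critical formulas (see [MZ]). Maximizing a string of NP answers lexicographically is familiar from [Kr]. Taking one copy of the variables per proof line comes from the simulation of substitution Frege by extended Frege, due to Dowd and to Krajíček and Pudlák [KP89]. Computing an improved assignment in derived constraints and copying it back by a substitution is from [KT]. Section 5 uses substitution and doubling as in [KP90], and its invariant is a contrapositive form of the soundness invariant of [BGMN].

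## 2. The proof systems

Throughout, *short* means constructible in time polynomial in the size of the given refutation.

### Sequent calculi

Formulas use $0,1,\neg,\wedge,\vee$ and Boolean quantifiers. Free and bound variables are kept distinct. PK is the usual quantifier-free sequent calculus with cut, which is equivalent to Frege. Proofs are sequences, so lines may be reused.

A formula is $\Sigma^q_1$ if every $\exists$ in it occurs positively and every $\forall$ negatively. The class $\Pi^q_1$ is dual. The system $G_1$ allows formulas from $\Sigma^q_1\cup\Pi^q_1$. It has the axioms and rules of PK, the rules

$$
\frac{\Lambda\longrightarrow\Theta,\,A(B)}{\Lambda\longrightarrow\Theta,\,\exists z\,A(z)}\ (\exists\text{-right})
\qquad
\frac{A(b),\,\Lambda\longrightarrow\Theta}{\exists z\,A(z),\,\Lambda\longrightarrow\Theta}\ (\exists\text{-left}),
$$

and their duals $\forall$-left and $\forall$-right. The *eigenvariable* $b$ must not occur in the conclusion. A refutation of $\Gamma$ is a proof of $\Gamma\longrightarrow$.

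Some authors restrict the shape of formulas further, or require $B$ to be quantifier-free. The $G_1$ proofs we construct use only prenex existential formulas and quantifier-free $B$, so our proof covers those versions too.

We describe PK derivations in words, identifying a sequent with the formula it expresses. Substitution of equivalents and monotonicity have short PK derivations, by induction on formulas.

### Linear dominance

A *constraint* is an integer linear inequality over $0/1$ variables, with coefficients in binary. The literal $\neg x$ is read as $1-x$. The negation of $L\ge c$ is $L\le c-1$. For a clause $K$, the constraint $K^*$ says that the sum of its literals is at least $1$, and $\Gamma^*=\{K^*:K\in\Gamma\}$.

We write $\vdash$ for a derivation in cutting planes (CP), which has the axioms $0\le x\le 1$, nonnegative integer combinations, and division with rounding. The letter $\omega$ denotes a substitution of literals or constants for variables.

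A *configuration* $(\mathcal C,\mathcal D,f)$ consists of a set of *core* constraints, a set of *derived* constraints, and an integer linear form. A refutation of $\Gamma$ starts at $(\Gamma^*,\emptyset,0)$ and ends when $\mathcal C\cup\mathcal D$ contains $0\ge1$. The rules are those of [KT, §3.1–3.2], with the order represented by $f$. The required substitutions and CP derivations are part of the refutation.

- **Implication.** Add $E$ to $\mathcal D$ if $\mathcal C\cup\mathcal D\vdash E$.
- **Redundance.** Add $E$ to $\mathcal D$ if
$$\mathcal C\cup\mathcal D\cup\{\neg E\}\vdash(\mathcal C\cup\mathcal D\cup\{E\})\omega\cup\{f\omega\le f\}.$$
- **Dominance.** Add $E$ to $\mathcal D$ if
$$\mathcal C\cup\mathcal D\cup\{\neg E\}\vdash\mathcal C\omega\cup\{f\omega\le f\}\quad\text{and}\quad\mathcal C\cup\mathcal D\cup\{\neg E,\ f\le f\omega\}\vdash0\ge1.$$
- **Transfer.** Copy constraints from $\mathcal D$ to $\mathcal C$.
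- **Deletion.** Remove any constraints from $\mathcal D$. Optionally, also replace $\mathcal C$ by $\mathcal C'=\mathcal C\setminus\{E\}$, if $E$ can be added to $(\mathcal C',\emptyset,f)$ by redundance.
- **Order change.** If $\mathcal D=\emptyset$, replace $f$ by any linear form.

## 3. From $G_1$ to choice axioms

**Definition.** A *choice list* for $\Gamma$ is a sequence $(\varphi_1,\vec y_1),\dots,(\varphi_r,\vec y_r)$. Here $\varphi_j$ is a quantifier-free formula, and $\vec y_j$ is a tuple of variables that do not occur in $\Gamma,\varphi_1,\dots,\varphi_{j-1}$. Its *choice axioms* are the sequents

$$\varphi_j\sigma\longrightarrow\varphi_j,$$

where $\sigma$ replaces $\vec y_j$ by quantifier-free formulas and fixes all other variables. These formulas may contain any variables, including those of later entries. A *choice refutation* of $\Gamma$ is a choice list together with a PK derivation of $\Gamma\longrightarrow$ from its choice axioms.

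The axioms say that $\vec y_j$ satisfies $\varphi_j$ if anything does. To see that they are sound, take a model of $\Gamma$ in which the bit string $(\varphi_1,\dots,\varphi_r)$ is lexicographically greatest. If a choice axiom failed, overwriting $\vec y_j$ according to $\sigma$ would give a model with a greater string.

**Lemma 1.** *A $G_1$ refutation of $\Gamma$ yields a short choice refutation of $\Gamma$.*

The idea is to walk from the last line of the proof to the first, keeping an assignment that falsifies one of the remaining lines. The assignment has to change only at eigenvariable inferences, where a choice variable supplies the new value.

*Proof.* Let the refutation be $S_1,\dots,S_m$, and let $\vec x$ list its free variables, including all eigenvariables. Call a subformula *prime* if it begins with a quantifier and is not in the scope of another quantifier. An *instance* of a formula is obtained by erasing each quantifier and replacing the variable it binds by some quantifier-free formula.

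**The translation.** For $0\le i\le m$ take disjoint copies $\vec x^{\,i}$ of $\vec x$, with $\vec x^{\,m}=\vec x$. For each prime $Q$ in the proof, let $Q^i$ be the instance of $Q(\vec x^{\,i})$ that uses a fresh variable for each quantifier. Call these variables $\vec y^{\,i}_Q$. Extend the notation to all formulas and sequents of the proof by letting $A\mapsto A^i$ commute with the connectives. Thus $A^i$ is always an instance of $A(\vec x^{\,i})$.

For $1\le i\le m$, let $U_i$ be the conjunction of the equivalences $p^{i-1}\leftrightarrow p^i$ for $p\in\vec x$, with one exception. Suppose that $S_i$ is inferred with eigenvariable $b$ and principal formula $Q$. Let $e\in\vec y^{\,i}_Q$ be the variable for the outermost quantifier of $Q$. Then the equivalence for $b$ is instead

$$b^{i-1}\leftrightarrow\big((S_i^i\wedge b^i)\vee(\neg S_i^i\wedge e)\big).$$

**The choice list.** For $i=m,m-1,\dots,0$ in turn, list:

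- $(Q^i,\vec y^{\,i}_Q)$ for each prime $Q$ beginning with $\exists$;
- $(\neg Q^i,\vec y^{\,i}_Q)$ for each prime $Q$ beginning with $\forall$;
- $(U_i,\vec x^{\,i-1})$, if $i>0$.

No listed variable occurs in $\Gamma$ or in an earlier entry, so this is a choice list. Its axioms give short derivations of the following.

**(i)** *Each $U_i$.*

Let $\sigma$ replace each $p^{i-1}$ by the right-hand side of its equivalence. Then $U_i\sigma$ is a conjunction of formulas $\theta\leftrightarrow\theta$, and $U_i\sigma\longrightarrow U_i$ is a choice axiom.

**(ii)** *For any instance $A'$ of $A(\vec x^{\,i})$, the sequent $A'\longrightarrow A^i$ if $A\in\Sigma^q_1$, and the sequent $A^i\longrightarrow A'$ if $A\in\Pi^q_1$.*

For prime $A$ this is a choice axiom or its contrapositive. For quantifier-free $A$ it is trivial. It extends through $\wedge$ and $\vee$ by monotonicity, and $\neg$ exchanges the two cases.

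**(iii)** *$A^{i-1}\leftrightarrow A^i$, assuming $p^{i-1}\leftrightarrow p^i$ for each $p$ free in $A$.*

Renaming $\vec x^{\,i}$ to $\vec x^{\,i-1}$ in $A^i$ gives an instance of $A(\vec x^{\,i-1})$, which is equivalent to $A^i$ under the assumptions. So (ii) gives one implication. The other is symmetric.

**The derivation.** By induction on $i$ we derive $S_1^i,\dots,S_i^i$. For $i=0$ there is nothing to do, and $S_m^m$ is the desired sequent $\Gamma\longrightarrow$. Suppose that we have $S_k^{i-1}$ for all $k<i$.

*Case 1: $S_i$ is not inferred by an eigenvariable rule.* By (i) and (iii) we obtain $S_k^i$ for all $k<i$. If $S_i$ is an axiom or follows by a rule of PK, then the same holds for $S_i^i$.

For $\exists$-right it suffices to derive $A(B)^i\longrightarrow(\exists z\,A)^i$. If $B$ is quantifier-free, then $A(B)^i$ is an instance of $(\exists z\,A)(\vec x^{\,i})$, and (ii) applies. If $B$ has a quantifier, then all occurrences of $z$ in $A$ have the same polarity, because $A(B)\in\Sigma^q_1\cup\Pi^q_1$. In $A(B)^i$, replace the subformulas at these positions by $1$ if they are positive, and by $0$ if they are negative. The result follows from $A(B)^i$ by monotonicity and is an instance of $(\exists z\,A)(\vec x^{\,i})$, so again (ii) applies. The rule $\forall$-left is dual.

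*Case 2: $S_i$ is inferred from $S_k$ by an eigenvariable rule.* By duality, suppose that it is $\exists$-left, with principal formula $Q=\exists z\,A(z)$ and with $b,e$ as above.

Assume that $S_i^i$ is false. Then $Q^i$ is true, and $U_i$ gives $b^{i-1}\leftrightarrow e$ and $p^{i-1}\leftrightarrow p^i$ for all $p\ne b$. Recall that $b$ does not occur in $S_i$. Hence renaming $\vec x^{\,i},e$ to $\vec x^{\,i-1},b^{i-1}$ in $Q^i$ gives a true instance of $A(b)$ at $\vec x^{\,i-1}$. By (ii), $A(b)^{i-1}$ is true. By (iii), each side formula has the same value in copies $i-1$ and $i$. So $S_k^{i-1}$ is false, a contradiction.

This derives $S_i^i$. Now $U_i$ gives $p^{i-1}\leftrightarrow p^i$ for every $p$, including $b$, and (iii) yields $S_1^i,\dots,S_{i-1}^i$.

Each of the $m$ stages adds a derivation of polynomial size. ∎

## 4. From choice axioms to dominance

**Lemma 2.** *A choice refutation of $\Gamma$ yields a short linear dominance refutation of $\Gamma$.*

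*Proof.* Give each quantifier-free formula $\psi$ a name $\langle\psi\rangle$, which is a literal or a constant. Variables and constants name themselves, and $\langle\neg\psi\rangle=\neg\langle\psi\rangle$. Each conjunction or disjunction is named by a new variable depending only on the formula. The *gate constraints* of $\alpha\wedge\beta$ are

$$g\le a,\qquad g\le b,\qquad a+b\le g+1,$$

where $g,a,b$ are the names of $\alpha\wedge\beta,\alpha,\beta$. Those of $\alpha\vee\beta$ are the same, with $g,a,b$ the negated names of $\alpha\vee\beta,\alpha,\beta$.

As usual, these constraints can be added by redundance whenever the variable of $g$ does not yet occur in the configuration. For the first two use $g\mapsto0$, which turns them into axioms. For the third use $g\mapsto1$. We then need $a\ge1$, $b\ge1$ and $a+b\le2$, which follow from the negated constraint $a+b\ge g+2$ and the axioms. All other constraints, and $f$, are unchanged by these substitutions.

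Let $(\varphi_1,\vec y_1),\dots,(\varphi_r,\vec y_r)$ be the choice list. The refutation has four steps.

**Step 1.** Add the gate constraints of all subformulas of $\varphi_1,\dots,\varphi_r$, smaller formulas first. Transfer them to the core and empty $\mathcal D$. Change the order to

$$f=\sum_{k=1}^r2^{r-k}\big(1-\langle\varphi_k\rangle\big).$$

Any constant term cancels in comparisons and can be dropped.

**Step 2.** Add to $\mathcal D$ the remaining gate constraints for all subformulas of the PK derivation. Do the same for the formulas $\varphi_k\sigma$, for every $k$ and every $\sigma$ used in a choice axiom of the derivation.

**Step 3.** For each choice axiom $\varphi_j\sigma\longrightarrow\varphi_j$ that is used, add by dominance the constraint

$$E:\quad\langle\varphi_j\sigma\rangle\le\langle\varphi_j\rangle.$$

For this, let $\omega$ send $\langle\psi\rangle$ to $\langle\psi\sigma\rangle$ for each subformula $\psi$ of $\varphi_1,\dots,\varphi_r$, and fix all other variables. This is well defined, since naming and $\sigma$ both commute with negation.

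The substitution $\omega$ fixes $\Gamma^*$, because $\vec y_j$ does not occur in $\Gamma$. It sends the gate constraints of $\psi$ to those of $\psi\sigma$. Hence $\mathcal C\omega\subseteq\mathcal C\cup\mathcal D$. Moreover, from $\neg E$ we derive

$$f-f\omega=\sum_{k=1}^r2^{r-k}\big(\langle\varphi_k\sigma\rangle-\langle\varphi_k\rangle\big)\ \ge\ 2^{r-j}-\sum_{k>j}2^{r-k}=1$$

by a linear combination. Indeed, for $k<j$ the difference in parentheses vanishes, since $\varphi_k\sigma=\varphi_k$. For $k=j$ it is at least $1$ by $\neg E$. For $k>j$ it is at least $-1$ by the axioms. The displayed inequality gives $f\omega\le f$ and contradicts $f\le f\omega$, so we have both derivations that the rule requires.

**Step 4.** Translate each sequent $\alpha_1,\dots,\alpha_s\longrightarrow\beta_1,\dots,\beta_t$ of the PK derivation into the clause

$$\neg\langle\alpha_1\rangle\vee\dots\vee\neg\langle\alpha_s\rangle\vee\langle\beta_1\rangle\vee\dots\vee\langle\beta_t\rangle.$$

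Step 3 supplies the clauses for the choice axioms, and the PK axioms become tautologies. The gate constraints are the usual defining clauses of the connectives, so each PK inference takes a constant number of resolution and weakening steps. CP simulates these steps [CCT]. We arrive at $\neg\langle\Gamma\rangle$.

On the other hand, resolving $\Gamma$ with the gate clauses gives $\langle K\rangle$ for each $K\in\Gamma$, and then $\langle\Gamma\rangle$. So the implication rule adds $0\ge1$. ∎

## 5. From dominance to $G_1$

We use the simulation of CP by Frege [Go], based on Buss's formulas for iterated addition [Bu87], in the following form. The appendix recalls the construction.

**Fact.** *Fix a list of variables and a bound on the bit length of numbers. Each constraint $E$ can be expressed by a quantifier-free formula $[E]$ in the variables of $E$. These formulas, and PK proofs of the following, can be constructed in polynomial time:*

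- **(a)** *$[E_1],\dots,[E_k]\longrightarrow[E]$, given a CP derivation of $E$ from $E_1,\dots,E_k$;*
- **(b)** *$[\neg E]\leftrightarrow\neg[E]$, $\ [E\omega]\leftrightarrow[E]\omega$, and $[K^*]\leftrightarrow K$ for clauses $K$.*

Let $x$ be the tuple of all variables of a given linear dominance refutation, and let $y,u,v$ be further tuples of the same length. For a set $\mathcal X$ of constraints, write $\mathcal X(x)$ for $\bigwedge_{E\in\mathcal X}[E]$. We omit the brackets around inequalities, and $s<t$ means $s+1\le t$. By (b), it does not matter whether we substitute before or after translating.

All the sequents we aim at have the form $P(x)\longrightarrow\exists y\,R(x,y)$, with $P,R$ quantifier-free. Taking a witness from such a sequent means $\exists$-left on fresh variables, followed by a cut. Supplying a witness means $\exists$-right. The reasoning in between is in PK, using the Fact.

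We may also *apply such a sequent at $t$*, for a tuple $t$ of literals or constants. That is, we can derive $P(t)\longrightarrow\exists y\,R(t,y)$ from it at polynomial additional cost. If $t$ contains no variable of $x$, substitution of equivalents gives

$$\textstyle\bigwedge_k(x_k\leftrightarrow t_k),\ P(t)\longrightarrow\exists y\,R(t,y).$$

Quantify $x$ in the first formula by $\exists$-left. Then cut that formula away, since it follows from $\bigwedge_k(t_k\leftrightarrow t_k)$ by $\exists$-right. For general $t$, do this twice, passing through fresh variables.

**Lemma 3 (descent).** *For any linear form $f$, there is a short $G_1$ derivation of $\mathcal C(x)\longrightarrow$ from*

$$\mathcal C(x)\longrightarrow\exists y\,\big(\mathcal C(y)\wedge f(y)<f(x)\big).$$

*Proof.* Let $H_d$ be the sequent

$$\mathcal C(x)\longrightarrow\exists y\,\big(\mathcal C(y)\wedge f(y)+d\le f(x)\big).$$

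We are given $H_1$. To derive $H_{2d}$ from $H_d$, apply $H_d$ at $x$ to get a witness $u$, and then at $u$ to get a witness $v$. Adding the two inequalities gives $f(v)+2d\le f(x)$, so $v$ is a witness for $H_{2d}$. The line $H_d$ is used twice but derived only once.

After polynomially many doublings, $d$ exceeds the sum of the absolute values of the coefficients of $f$. The CP axioms then refute $f(u)+d\le f(x)$, so $H_d$ gives $\mathcal C(x)\longrightarrow$. ∎

**Lemma 4.** *A linear dominance refutation of $\Gamma$ yields a short $G_1$ refutation of $\Gamma$.*

*Proof.* Associate with a configuration $(\mathcal C,\mathcal D,f)$ the sequent

$$I:\qquad\mathcal C(x)\wedge\mathcal D(x)\longrightarrow\exists y\,\big(\mathcal C(y)\wedge f(y)<f(x)\big).$$

We derive these sequents from the last configuration to the first. For the last one, the antecedent contains $0\ge1$ and is refutable.

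Consider a step from $(\mathcal C,\mathcal D,f)$ to $(\mathcal C',\mathcal D',f')$, and suppose that the sequent $I'$ of the latter has been derived. Assume $\mathcal C(x)\wedge\mathcal D(x)$. We need a witness for $I$.

- **Implication or transfer.** Here $x$ satisfies $\mathcal C'\cup\mathcal D'$, and $\mathcal C\subseteq\mathcal C'$. Use the witness from $I'$.
- **Redundance.** If $x$ satisfies $E$, use $I'$. Otherwise the rule's CP derivation shows that $x\omega$ satisfies $\mathcal C'\cup\mathcal D'$ and that $f(x\omega)\le f(x)$. Use the witness from $I'$ applied at $x\omega$.
- **Dominance.** If $x$ satisfies $E$, use $I'$. Otherwise the first CP derivation gives $\mathcal C(x\omega)$, and the second gives $f(x\omega)<f(x)$. Use $x\omega$.
- **Deletion.** Here $I'$ gives $u$ with $\mathcal C'(u)$ and $f(u)<f(x)$. If $\mathcal C(u)$ holds, use $u$. Otherwise $u$ violates the deleted core constraint, and the accompanying redundance derivation gives $\mathcal C(u\omega)$ and $f(u\omega)\le f(u)$. Use $u\omega$.
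- **Order change.** Here $\mathcal C'=\mathcal C$ and $\mathcal D'=\emptyset$. Lemma 3 turns $I'$ into $\mathcal C(x)\longrightarrow$, and $I$ follows by weakening.

Each step adds a derivation of polynomial size. Finally, Lemma 3 applied to the sequent of the initial configuration gives $\Gamma^*(x)\longrightarrow$. By (b) we obtain $\Gamma\longrightarrow$. ∎

## 6. Conclusion

Lemmas 1 and 2 show that linear dominance simulates $G_1$, and Lemma 4 is the converse. This proves the Theorem. Since the three translations form a cycle, we also obtain the following.

**Corollary.** *Choice refutations are polynomially equivalent to $G_1$ refutations.*

As in [KT], the ordinary lexicographic order suffices for simulating $G_1$. Drop repeated formulas from the choice list, since their axioms are trivial, and rewrite each $\varphi_k$ as $\neg(\neg\varphi_k\wedge1)$. Then the form in Lemma 2 is $\sum_k2^{r-k}g_k$ for distinct variables $g_k$. The construction in [KT] applies the dominance rule only once. Ours applies it once per choice axiom, and each application is justified by a single linear combination.

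## Appendix. The standard arithmetic behind the Fact

A *word* is a tuple of $w$ formulas, read modulo $2^w$ in two's complement. Define addition by writing each carry as an explicit polynomial-size formula. Induction on bit positions gives short PK proofs of the following:

- words form an abelian group;
- the bitwise complement of $u$ is $-1-u$;
- $u+v+t=s+c$, where $s$ is the bitwise parity of $u,v,t$, and $c$ is their bitwise majority shifted left (a *carry-save step*).

For $L=a_0+\sum_ka_kx_k$, put the words $a_0,a_1x_1,a_2x_2,\dots$ at the leaves of a fixed balanced binary tree, each paired with the zero word. The word $a_kx_k$ has $x_k$ where $a_k$ has a one, and $0$ elsewhere. Each inner node compresses its children's four words into two by two carry-save steps. These steps have constant depth, so all formulas have polynomial size. The *value* of a node is the sum of its two words, and it is provably the sum of its children's values. Let $V(L)$ be the value of the root.

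Induction up the tree gives short proofs of

$$V(L+L')=V(L)+V(L')\qquad\text{and}\qquad V(L)\omega=V(L\omega).$$

The first uses the group laws at each node. The second uses the first: the value of a node, after substitution, equals $V(M\omega)$, where $M$ is the part of $L$ below that node. In both, the leaf cases involve at most one variable and are proved by evaluation.

A third induction shows that each level of the tree adds at most one significant bit. So for a sufficiently large polynomial $w$, the top two bits of every relevant $V(L)$ provably agree, and adding two such words causes no overflow.

Let $[L\ge0]$ say that the top bit of $V(L)$ is $0$. The two identities give the addition rule and the substitution property. They also give $V(-1-L)=-1-V(L)$, which is the negation property. Multiplication by a positive constant is repeated doubling and addition. For rounding, the negated conclusion multiplied by the divisor contradicts the premise. Constraints with at most one variable, including the axioms, are handled by evaluation. Finally, a true literal of a clause $K$ gives $[K^*]$ by adding axioms, and if all its literals are false, addition gives $[\neg(K^*)]$.
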